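\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\dist}{dist}
\newcommand{\qsr}{quasi-semiregular}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Vertex-transitive graphs with quasi-semiregular automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
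An automorphism of prime order is quasi-semiregular if it fixes exactly one vertex. The finite vertex-transitive graphs with such an automorphism have been described only in special cases, chiefly for arc-transitive graphs of valency four or of prime valency.

We prove that in every valency the connected examples fall into finitely many families: each is the quotient, by a nilpotent group, of one of finitely many vertex-transitive graphs of polynomial growth. This rests on an analogue for graphs of the theorems of Frobenius and Thompson. After blocks of bounded size are factored out, the automorphism group has a semiregular nilpotent normal subgroup of bounded index, on which the given automorphism acts without nontrivial fixed points. No assumption is made about the vertex-stabilisers.
\end{abstract}

\section{Introduction}

A nonidentity permutation $x$ of finite order is \emph{\qsr} if it fixes exactly one point and $\la x\ra$ is semiregular on the other points. This property passes to nonidentity powers of $x$. A permutation group therefore contains a {\qsr} element precisely when some element of prime order has exactly one fixed point.

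\medskip

\noindent{\bf 1.1 Quasi-semiregular automorphisms of graphs.}\quad
Semiregular automorphisms of vertex-transitive graphs are so common that the first vertex-transitive graph without one was found only in 2026, by Freedman and Lee \cite{FL}. Quasi-semiregular automorphisms, introduced by Kutnar, Malni\v c, Mart\'inez and Maru\v si\v c \cite{KMMM}, seem by contrast to be scarce. Among finite connected arc-transitive graphs, the examples of valency $3$ are $K_4$, the Petersen graph and the Coxeter graph \cite{FHKKM}, and those of valency $4$ are Cayley graphs of abelian groups of odd order \cite{FHKKM,YF}. Yin, Feng, Zhou and Jia \cite{YFZJ} proved that an arc-transitive example of prime valency at least $5$ is a Cayley graph of a $2$-group or a normal cover of a `basic' graph, and they determined the basic graphs of valency $5$. They asked for a characterisation or classification of all vertex-transitive graphs with a {\qsr} automorphism \cite[Problem A]{YFZJ}.

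This work led Giudici, Morgan and Praeger \cite{GMP} to ask which transitive permutation groups have {\qsr} elements. They showed that a primitive example has O'Nan--Scott type HA, AS, PA, SD or CD, and they classified the almost simple examples with alternating or sporadic socle. The automorphism group of a graph is usually imprimitive, however, and its primitive quotients say little about the graph.

\medskip

\noindent{\bf 1.2 Group automorphisms with few fixed points.}\quad
The basic examples come from Frobenius groups. If a finite group $R$ has a fixed-point-free automorphism of prime order $p$, then this automorphism is {\qsr} on every Cayley graph of $R$ that it preserves. Thompson \cite{Thompson} proved that such a group $R$ is nilpotent, and Higman \cite{Higman} bounded its class by a function $h(p)$, where $h(2)=1$ and $h(3)=2$. If the automorphism has at most $m$ fixed points, then $R$ still has a nilpotent subgroup whose index and class are bounded in terms of $p$ and $m$. This is due to Fong \cite{Fong}, Hartley and Meixner \cite{HM}, Pettet \cite{Pettet} and Khukhro \cite{Khukhro}.

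A {\qsr} element $x$ of a group $G$ has its centraliser inside a point-stabiliser $G_\alpha$. The results above therefore apply whenever $|G_\alpha|$ is known to be bounded. For vertex-transitive graphs of a given valency there is no such bound, and both $G_\alpha$ and $C_G(x)$ can be exponentially large in the number of vertices (Example~\ref{ex:blocks}).

\medskip

\noindent{\bf 1.3 Vertex-transitive graphs of arbitrary valency.}\quad
Our main result answers the question of Yin, Feng, Zhou and Jia in a qualitative form, for every valency. For a group $L$ of automorphisms of a graph $X$, let $X_L$ be the quotient graph on the set of $L$-orbits. If $X$ and $X_L$ have the same valency, then $X$ is an \emph{$L$-cover} of $X_L$, and it is a \emph{nilpotent cover} if $L$ is nilpotent. A vertex-transitive graph, finite or infinite, has \emph{polynomial growth} if the number of vertices in a ball of radius $r$ is bounded by a polynomial in $r$.

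\begin{thm}\label{thm:graphs}
For each $d\ge2$ there is a finite set $\mathcal X_d$ of connected vertex-transitive graphs of valency $d$ such that:
\begin{enumerate}[(a)]
\item each graph in $\mathcal X_d$ has polynomial growth and admits a {\qsr} automorphism;
\item every finite connected vertex-transitive graph of valency $d$ that admits a {\qsr} automorphism has a nilpotent cover in $\mathcal X_d$.
\end{enumerate}
\end{thm}

For example, $\mathcal X_2$ may be taken to consist of the two-way infinite path, and $\mathcal X_3$ of the three cubic graphs named above. The arc-transitive examples of valency $4$ are all covered by the square grid.

Theorem~\ref{thm:graphs} is deduced from a description of the groups that occur. It says that, up to bounded blocks and bounded index, every example comes from a Frobenius group. Here we can allow any bounded number $k$ of fixed vertices. The {\qsr} case is $k=1$, and in that case the condition that $p$ does not divide $|V\Gamma|$ is automatic.

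\begin{thm}\label{thm:groups}
For all positive integers $d$ and $k$ there is a constant $c=c(d,k)$ with the following property. Let $\Gamma$ be a finite connected graph of valency at most $d$, and let $G\le\Aut(\Gamma)$ be vertex-transitive. Suppose that $x\in G$ has prime order $p$, that $p$ does not divide $|V\Gamma|$, and that $x$ fixes at most $k$ vertices. Then $G$ has normal subgroups $K\le N$ such that:
\begin{enumerate}[(a)]
\item the orbits of $K$ have length at most $c$, and $G/K$ acts faithfully on $\Gamma_K$;
\item $|G:N|\le c$;
\item $N/K$ is semiregular on $V\Gamma_K$ and $C_{N/K}(x)=1$. In particular, $N/K$ is nilpotent of class at most $h(p)$.
\end{enumerate}
\end{thm}

The examples in Section~\ref{sec:examples} show that $K$ cannot be omitted and that $N/K$ need not be abelian. They also show that the theorem fails for elements of order $4$, and for primes $p$ dividing $|V\Gamma|$.

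Thus a single automorphism restricts the geometry of the whole graph.

\begin{cor}\label{cor:growth}
There is a constant $D=D(d,k)$ such that, if $\Gamma$ is as in Theorem~\ref{thm:groups}, then every ball of radius $r$ in $\Gamma$ has at most $(r+1)^D$ vertices. Consequently $\Gamma$ has diameter at least $|V\Gamma|^{1/D}-1$, and if its valency is at least $3$, then its girth is bounded in terms of $d$ and $k$.
\end{cor}

In particular, only finitely many members of a family of vertex-transitive expanders of bounded valency can admit a {\qsr} automorphism. The next corollary relates our results to \cite{GMP} and \cite{YFZJ}. Part (a) shows that the types AS, PA, SD and CD contribute only finitely many graphs of each valency. Part (b) shows that there are only finitely many basic graphs of each prime valency.

\begin{cor}\label{cor:primitive}
Let $\Gamma$ be a finite connected graph of valency $d\ge3$, and let $G\le\Aut(\Gamma)$ be vertex-transitive and contain a {\qsr} element.
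\begin{enumerate}[(a)]
\item If $G$ is quasiprimitive on $V\Gamma$ and $|V\Gamma|>c(d,1)$, then $G$ is primitive of affine type.
\item If $G_\alpha$ is primitive on the neighbourhood of a vertex $\alpha$, then $G$ has a nilpotent normal subgroup $L$ such that $\Gamma$ is an $L$-cover of a graph whose order is bounded in terms of $d$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:groups} is proved by induction on the valency, using normal quotients. Along a chain of normal quotients the valency can drop at most $d$ times, and the other steps are covers; compare \cite{Praeger} and \cite{CKRW}. So it suffices to lift the conclusion through an abelian normal subgroup (Section~\ref{sec:abelian}) and through a nonabelian minimal normal subgroup (Section~\ref{sec:nonabelian}). In the abelian case the conjugates of $x$ act as rotations of a Euclidean space, and a convexity argument in the spirit of Bieri and Strebel \cite{BS} rules out extensions of lamplighter type. In the nonabelian case we use the product theorem to bound vertex-stabilisers, an idea of Praeger, Pyber, Spiga and Szab\'o \cite{PPSS}. Section~\ref{sec:covers} deals with the blocks and deduces Theorem~\ref{thm:graphs}.

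The conclusion of Theorem~\ref{thm:groups} has the same shape as Trofimov's theorem \cite{Trofimov} and its finitary version by Tessera and Tointon \cite{TT}. Those results take polynomial growth as a hypothesis, and we do not use them. Our proofs depend on the Classification of the Finite Simple Groups. They also use compactness, so they give neither explicit constants nor explicit sets $\mathcal X_d$.

\begin{problem}
Find explicit upper bounds for $c(d,k)$ and $D(d,k)$, and determine a set $\mathcal X_6$.
\end{problem}

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and locally finite, and groups act on the right. In a graph of valency at most $d$, a ball of radius $r$ has at most $(d+1)^r$ vertices.

Suppose that a connected graph $\Gamma$ is an $L$-cover of $\Gamma_L$. The neighbours of a vertex $\alpha$ then lie in distinct $L$-orbits, so $L_\alpha$ fixes each of them. By connectedness, $L$ is semiregular. The same argument applies to the group of all automorphisms that fix each $L$-orbit, so that group is equal to $L$.

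\begin{defn}
Let $p$ be a prime, and let $d\ge0$ and $k\ge1$. A \emph{$(p,d,k)$-triple} $(\Gamma,G,x)$ consists of a finite connected graph $\Gamma$ of valency at most $d$ and order coprime to $p$, a vertex-transitive group $G\le\Aut(\Gamma)$, and an element $x\in G$ such that $x^p=1$ and $x$ fixes at most $k$ vertices.
\end{defn}

We allow $x=1$, and we often say simply \emph{triple}. Since $p$ does not divide $|V\Gamma|$, the element $x$ fixes a vertex, and $\alpha$ will always denote such a vertex. A quantity is \emph{bounded} if it is bounded above by a function of $p$, $d$, $k$ and of the parameter $c$, when one appears in the hypotheses.

\begin{lem}\label{lem:basic}
Let $(\Gamma,G,x)$ be a $(p,d,k)$-triple. Then the following hold:
\begin{enumerate}[(1)]
\item $|Y:Y_\alpha|\le k$ for every subgroup $Y$ of $C_G(x)$;
\item if $L\unlhd G$, then $\Gamma_L$, with the group and element induced on it by $G$ and $x$, is a $(p,d,k)$-triple;
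\item every simple section of $G_\alpha$ is a section of $\Sym(d)$. In particular, every prime divisor of $|G_\alpha|$ is at most $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $C_G(x)$ permutes the vertices fixed by $x$. For (2), the number of $L$-orbits and their common length both divide $|V\Gamma|$. Hence both are coprime to $p$, and every $x$-invariant $L$-orbit contains a vertex fixed by $x$. (For $k=1$, compare \cite[Lemma 2.1]{GMP}.)

For (3), list the vertices as $v_1=\alpha,v_2,\ldots$ so that each vertex after the first is adjacent to an earlier one. Let $H_0=G_\alpha$, and let $H_i$ be the pointwise stabiliser in $H_{i-1}$ of the neighbourhood of $v_i$. Then $H_{i-1}$ fixes $v_i$, so $H_i\unlhd H_{i-1}$ and $H_{i-1}/H_i$ embeds in $\Sym(d)$. The last term of this series is trivial.
\end{proof}

\begin{lem}\label{lem:orbits}
Let $\Gamma$ be a connected graph of valency at most $d$, let $\alpha\in V\Gamma$ and let $L\le\Aut(\Gamma)$.
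\begin{enumerate}[(1)]
\item If $L$ has at most $t$ orbits, then $L$ preserves a connected graph with vertex set $\alpha^L$ and valency at most $(d+1)^{2t}$.
\item If $L$ is generated by elements that move $\alpha$ a distance at most $r$, then some subgroup of $L$ with at most $(d+1)^r$ generators is transitive on $\alpha^L$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta(r)$ be the graph on $\alpha^L$ in which distinct vertices are adjacent if their distance in $\Gamma$ is at most $r$. In (1), every vertex of $\Gamma$ is within distance $t-1$ of $\alpha^L$, so $\Delta(2t-1)$ is connected. In (2), the graph $\Delta(r)$ is connected. For each neighbour of $\alpha$ in $\Delta(r)$, choose an element of $L$ mapping $\alpha$ to it. These elements generate a subgroup that is transitive on $\alpha^L$.
\end{proof}

We use the results of \S1.2 in the following form. Part (1) is from \cite{Thompson,Higman}. Part (2) combines \cite{Fong,HM,Pettet,Khukhro} and relies on the Classification; see also \cite{Hartley}.

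\begin{thm}\label{thm:fpf}
Let $p$ be a prime, and let $\varphi$ be an automorphism of a finite group $R$ with $\varphi^p=1$.
\begin{enumerate}[(1)]
\item If $C_R(\varphi)=1$, then $R$ is nilpotent of class at most $h(p)$.
\item If $|C_R(\varphi)|\le m$, then $R$ has a nilpotent normal subgroup whose index and class are bounded in terms of $p$ and $m$.
\end{enumerate}
\end{thm}

In case (1), every $g\in R$ has the form $u^{-1}u^\varphi$, and so
\begin{equation}\label{eq:split}
gg^\varphi\cdots g^{\varphi^{p-1}}=1 .
\end{equation}

Our main task is to show that $G_\alpha$ is close to a normal subgroup, in the following sense.

\begin{defn}
A triple $(\Gamma,G,x)$ is \emph{$c$-controlled} if $G$ has a normal subgroup $K$ with $|\alpha^K|\le c$ and $|G_\alpha:K_\alpha|\le c$. For $L\unlhd G$, we say that $\Gamma_L$ is $c$-controlled if the triple of Lemma~\ref{lem:basic}(2) is.
\end{defn}

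\begin{lem}\label{lem:pullback}
Let $(\Gamma,G,x)$ be a triple, let $L\unlhd G$, and suppose that $\Gamma_L$ is $c$-controlled. Then $G$ has a normal subgroup $K\ge L$ such that $G/K$ is faithful on $\Gamma_K$, each $K$-orbit is a union of at most $c$ orbits of $L$, and $|G_\alpha:K_\alpha|\le c$. In particular, if $|\alpha^L|\le b$, then $(\Gamma,G,x)$ is $bc$-controlled.
\end{lem}
\begin{proof}
Take the preimage in $G$ of the normal subgroup given by the definition, and let $K$ be the kernel of the action of $G$ on its orbits. The bound on $|G_\alpha:K_\alpha|$ holds because the stabiliser in $G$ of the vertex $\alpha^L$ is $LG_\alpha$.
\end{proof}

\begin{prop}\label{prop:structure}
If $(\Gamma,G,x)$ is a $c$-controlled triple, then $G$ has normal subgroups $K\le N$ that satisfy (a)--(c) of Theorem~\ref{thm:groups}, with a bounded constant in place of $c$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:pullback} with $L=1$, and pass to the quotient by the subgroup obtained. We may then assume that $|G_\alpha|\le c$, and so $|C_G(x)|\le ck$. By Theorem~\ref{thm:fpf}(2), $G$ has a nilpotent normal subgroup $F$ of bounded index and bounded class $\gamma$. As $\Gamma$ is connected, $G$ has a generating set of size at most $c+d$. Hence $F$ has a bounded number of generators, and therefore has a subnormal series of bounded length $s$ with cyclic factors.

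Let $L$ be generated by the elements of $F$ of order at most $ck$, and put $e=(ck)!$. The exponent of $L$ divides $e^\gamma$, so $|L|\le e^{\gamma s}$. Moreover $L\unlhd G$, and $L$ contains both $F_\alpha$ and $C_F(x)$. The Sylow $p$-subgroup of $F$ is normal in $G$, so the length of its orbits divides $|V\Gamma|$, and hence it is trivial. Thus $x$ acts coprimely on $F$, and $C_{F/L}(x)=C_F(x)L/L=1$.

Let $K=LK_\alpha$ be the kernel of the action of $G$ on $\Gamma_L$, and let $N=FK$. Then (a) and (b) hold. Since $F_\alpha\le L$, we have $F\cap K=L$, and $N/K\cong F/L$ is semiregular on $V\Gamma_K$. This gives (c).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The conclusions of Theorem~\ref{thm:groups}}

\begin{ex}
Let $R$ be a finite group with a fixed-point-free automorphism $x$ of prime order $p$. If $R$ has $m$ generators, then it has an $x$-invariant, inverse-closed generating set $S$ with $1\notin S$ and $|S|\le 2mp$. The element $x$ of $G=R\rtimes\la x\ra$ is {\qsr} on $\Cay(R,S)$. So every Frobenius kernel gives an example.

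In particular, let $r\equiv1\pmod 3$ be a prime, let $w$ have order $3$ modulo $r$, and let $R=\la a,b\ra$ be nonabelian of order $r^3$ and exponent $r$. The automorphism with $a\mapsto a^w$ and $b\mapsto b^w$ is fixed-point-free of order $3$, and gives a graph of valency $12$. If $r>c(12,1)$, then $R\le N$ and $R\cap K=1$, so $N/K$ is nonabelian.
\end{ex}

\begin{ex}\label{ex:blocks}
Let $n\ge5$ be odd. Let $\Gamma$ have vertex set $\ZZ_n\times\ZZ_3$, with $(i,j)$ adjacent to $(i',j')$ if $i-i'=\pm1$. Then $\Gamma$ has valency $6$, the group $G=\Sym(3)\wr D_{2n}$ is arc-transitive, and the involution $x\colon(i,j)\mapsto(-i,-j)$ is {\qsr}. Here $|G_\alpha|=4\cdot6^{n-1}$ and $|C_G(x)|\ge 6^{(n-1)/2}$. So for large $n$ we cannot take $K=1$.
\end{ex}

\subsection{The hypotheses of Theorem~\ref{thm:groups}}

The next two families have bounded valency and logarithmic diameter. The conclusions of Theorem~\ref{thm:groups} and Corollary~\ref{cor:growth} therefore fail for them.

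\begin{ex}
Let $\Delta$ run through a family of vertex-transitive expanders of bounded valency. Let $\Gamma$ have vertex set $V\Delta\times\ZZ_2$, with $(u,i)$ adjacent to $(v,j)$ if $u$ is adjacent to $v$. Interchanging $(u,0)$ and $(u,1)$ for all but one of the vertices $u$ gives an involution with exactly two fixed vertices. So we cannot allow $p$ to divide $|V\Gamma|$, even if $x$ is assumed to fix a vertex.
\end{ex}

\begin{ex}
Let $n\ge3$ be odd and let $R=\ZZ_5\wr\ZZ_n$. Write its elements as pairs $(f,i)$ with $f\colon\ZZ_n\to\ZZ_5$ and $i\in\ZZ_n$. Define $x\colon(f,i)\mapsto(f',-i)$, where $f'(j)=2f(-j)$. This is a fixed-point-free automorphism of $R$ of order $4$. It preserves the set $S$ consisting of $(0,\pm1)$ and the four elements $(f,0)$ for which $f$ has support $\{0\}$. Thus $x$ fixes exactly one vertex of $\Cay(R,S)$, a graph of odd order $n5^n$ and diameter at most $3n$. So the order of $x$ must be assumed prime.
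\end{ex}

\section{Abelian normal subgroups}\label{sec:abelian}

We first prove a lifting result for graphs that may be infinite, and then deduce a uniform version for finite graphs.

\begin{prop}\label{prop:infinite}
Let a group $G$ act vertex-transitively, not necessarily faithfully, on a connected graph $\Gamma$. Let $p$ be a prime, and let $x\in G_\alpha$ satisfy $x^p=1$ and fix only finitely many vertices. Suppose that $A\le K\le N$ are normal subgroups of $G$ such that:
\begin{enumerate}[(i)]
\item $A$ is abelian, and each $K$-orbit is a union of finitely many $A$-orbits;
\item $|G:N|$ is finite and $N_\alpha\le K$;
\item $N/K$ is nilpotent, and $gg^x\cdots g^{x^{p-1}}\in K$ for all $g\in N$.
\end{enumerate}
Then $G$ has a normal subgroup $E$ such that $\alpha^E$ and $|G_\alpha:E_\alpha|$ are finite.
\end{prop}
\begin{proof}
Write $H=G_\alpha$. By (ii), $|H:K_\alpha|$ is finite, so $G/K$ acts on $\Gamma_K$ with finite vertex-stabilisers. Hence $G/K$ is finitely generated and quasi-isometric to $\Gamma_K$. It has a nilpotent subgroup of finite index, so it is finitely presented.

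For a vertex $v$ and an integer $r\ge0$, put
\[
A(v,r)=\la a\in A\mid \dist(v,v^a)\le r\ra .
\]
Then $A(v,r)^g=A(v^g,r)$ for $g\in G$. As $A$ is abelian, $A(v,r)$ depends only on $r$ and the $A$-orbit of $v$. Call a subgroup of $A$ \emph{small} if it lies in $A(\alpha,r)$ for some $r$. Since $A(v,r)\le A(\alpha,r+2\dist(\alpha,v))$, conjugates and finite products of small subgroups are small.

\medskip
\noindent\underline{Claim 1}: For all large $r$, the $G$-conjugates of $A(\alpha,r)$ generate $A$.

By (i), the graph $\Gamma_A$ is quasi-isometric to $\Gamma_K$, and hence to a finitely presented group. It is therefore coarsely simply connected (see \cite[Chapter 9]{DK}). That is, for all large $r$, attaching a disc along each closed walk of length at most $r$ makes $\Gamma_A$ simply connected. Take such an $r\ge2$, and let $B$ be the normal closure of $A(\alpha,r)$ in $G$. Then $B$ contains every element of $A$ that moves some vertex a distance at most $r$. So distinct vertices of $\Gamma_B$ in the same $A$-orbit are at distance greater than $r$. It follows that $\Gamma_B\to\Gamma_A$ is a covering map, and that every lift of a closed walk of length at most $r$ is closed. By the choice of $r$, this map is an isomorphism. Thus $A=BA_\alpha=B$.

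\medskip
\noindent\underline{Claim 2}: $A$ is small.

Fix $r$ as in Claim~1, and so large that every vertex fixed by $x$ is within distance $r$ of $\alpha$. Then $C_A(x)\le A(\alpha,r)$. By refining the lower central series of $N/K$, we obtain normal subgroups
\[
K=G_0\le G_1\le\cdots\le G_t=G
\]
of $G$ such that each factor is finite, or is a free abelian section of $N/K$ of finite rank. Let $B_j$ be generated by the $G_j$-conjugates of $A(\alpha,r)$. Then $B_j$ is normalised by $G_j$ and by $x$, it contains $C_A(x)$, and $B_t=A$. We show by induction that each $B_j$ is small. For $j=0$ this follows from (i), and the inductive step is clear when $G_j/G_{j-1}$ is finite.

So suppose that $Z=G_j/G_{j-1}$ is free abelian, and write it additively as an $\la x\ra$-module. For $z=G_{j-1}g\in Z$, put $B(z)=(B_{j-1})^g$. These subgroups are small, they generate $B_j$, and $B(z)^x=B(zx)$. If $a\in B(z)$, then $aa^x\cdots a^{x^{p-1}}\in C_A(x)\le B(0)$. Hence $B(z)\le B(0)\prod_{i=1}^{p-1}B(zx^i)$. Replacing $z$ by $z-w$ and conjugating by a representative of $w$, we obtain
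\begin{equation}\label{eq:rotate}
B(z)\le B(w)\prod_{i=1}^{p-1}B\bigl((z-w)x^i+w\bigr)\qquad\text{for all }z,w\in Z.
\end{equation}

Give $Z\otimes\mathbb R$ an $x$-invariant Euclidean norm. By (iii), $1+x+\cdots+x^{p-1}$ annihilates this space. As $p$ is prime, the isometry $x^i$ fixes no nonzero vector for $1\le i\le p-1$. So there is $\theta$ with $1/2\le\theta<1$ such that each of the maps $(1+x^i)/2$ has operator norm at most $\theta$. Choose $\rho$ so that every point of $Z\otimes\mathbb R$ is within distance $\rho$ of $Z$. Given $z\in Z$, choose $w\in Z$ with $\|w-z/2\|\le\rho$. Then
\[
\|w\|\le\theta\|z\|+\rho\qquad\text{and}\qquad\|(z-w)x^i+w\|\le\theta\|z\|+2\rho\quad(1\le i\le p-1).
\]
If $\|z\|>2\rho/(1-\theta)$, then all the lattice points on the right of \eqref{eq:rotate} have smaller norm than $z$. By induction on the norm, $B_j$ is generated by the finitely many subgroups $B(z)$ with $\|z\|\le2\rho/(1-\theta)$. Thus $B_j$ is small, and Claim~2 is proved.

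\medskip
We now construct $E$. By Claim~2, $A=A(\alpha,s)$ for some $s$. So $A/A_\alpha$ is generated by the cosets $A_\alpha a$ with $\dist(\alpha,\alpha^a)\le s$. These form a finite $H$-invariant set. Hence $A/A_\alpha$ is finitely generated, and $H$ induces a finite group of automorphisms on it.

Call $g\in G$ \emph{elliptic} if some positive power of $g$ fixes $\alpha$. Since the orbits of $H$ are finite, this does not depend on the choice of vertex, and so conjugates of elliptic elements are elliptic. Let $T$ be the set of elliptic elements of $A$. Then $T/A_\alpha$ is the torsion subgroup of $A/A_\alpha$. Hence $T\unlhd G$, the index $|T:A_\alpha|$ is finite, and $W=A/T$ is torsion-free. We write $W$ additively.

Put $C=C_K(W)$. Then $A\le C\unlhd G$, and $|H:C_\alpha|$ is finite. The subgroup $L=C_\alpha A$ has finite index $n$ in $C$, by (i). Since $C$ centralises $W$ and $C_\alpha\cap A\le T$, there is a homomorphism
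\[
\pi\colon L\to W,\qquad ha\mapsto aT\quad(h\in C_\alpha,\ a\in A).
\]
Its kernel $C_\alpha T$ contains $C_\alpha$ with finite index, and $W$ is torsion-free. So $\ker\pi$ is the set of elliptic elements of $L$.

Let $\tau\colon C\to W$ be the transfer of $\pi$. For $g\in C$ we have $\tau(g)=\sum_j\pi(t_jg^{n_j}t_j^{-1})$, for certain $t_j\in C$ and positive integers $n_j$ with sum $n$. Thus $\tau$ vanishes on elliptic elements, and $\tau(a)=n\pi(a)$ for $a\in A$. It follows that $\tau=n\pi$ on $L$. Conversely, if $\tau(g)=0$, then any positive power of $g$ that lies in $L$ is in $\ker\pi$, so $g$ is elliptic.

Hence $E=\ker\tau$ is the set of elliptic elements of $C$, and so $E\unlhd G$. We have $E_\alpha=C_\alpha$, which has finite index in $H$. Finally, $E\cap L=C_\alpha T$ has finite index in $E$, so $|\alpha^E|=|E:C_\alpha|$ is finite.
\end{proof}

\begin{thm}\label{thm:abelian}
Let $(\Gamma,G,x)$ be a triple, and let $A$ be an abelian normal subgroup of $G$ such that $\Gamma_A$ is $c$-controlled. Then $(\Gamma,G,x)$ is $c'$-controlled for some bounded $c'$.
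\end{thm}
\begin{proof}
Suppose not. Then for some fixed $p,d,k,c$ there are triples $(\Gamma_n,G_n,x_n)$ and subgroups $A_n$ as in the statement, such that the $n$th triple is not $n$-controlled. Let $x_n$ fix $\alpha_n$. Apply Proposition~\ref{prop:structure} to $(\Gamma_n)_{A_n}$ and take preimages. We obtain a constant $b$ and normal subgroups $A_n\le K_n\le N_n$ of $G_n$ with the following properties. Each $K_n$-orbit is a union of at most $b$ orbits of $A_n$. Also $|G_n:N_n|\le b$ and $(N_n)_{\alpha_n}\le K_n$. Finally, $N_n/K_n$ has class at most $h(p)$ and satisfies \eqref{eq:split} for the automorphism induced by $x_n$.

Fix a nonprincipal ultrafilter on the positive integers, and let `almost all' refer to it. The ultraproduct $G^*$ of the groups $G_n$ acts vertex-transitively on the ultraproduct of the graphs $\Gamma_n$, which has valency at most $d$. For the rest of the proof, let $\Gamma$ be the connected component containing $\alpha=(\alpha_n)$, let $G$ be its stabiliser in $G^*$, and let $x=(x_n)$. An element of $G^*$ lies in $G$ as soon as it maps one vertex of $\Gamma$ into $\Gamma$. Let $A$, $K$ and $N$ be the intersections with $G$ of the ultraproducts of the $A_n$, $K_n$ and $N_n$. Then $x$ fixes at most $k$ vertices, and (i)--(iii) of Proposition~\ref{prop:infinite} hold. Let $E$ be the subgroup given by that proposition.

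The set $\Delta=\alpha^E$ is a finite block for $G$. By choosing representatives of its elements, we may write $\Delta$ as the ultraproduct of sets $\Delta_n$, with $\alpha_n\in\Delta_n$ and $|\Delta_n|\le|\Delta|$. For almost all $n$, the set $\Delta_n$ is a block for $G_n$. Otherwise there would be $g\in G^*$ with $\Delta^g\ne\Delta$ and $\Delta^g\cap\Delta\ne\emptyset$, and such an element lies in $G$.

For a vertex $v$, let $G(v,r)$ be the subgroup of $G$ that fixes setwise each translate of $\Delta$ meeting the ball of radius $r$ about $v$. Define $G_n(v,r)$ in the same way using $\Delta_n$. The groups $G(\alpha,r)$ form a descending chain between $EG_\alpha$ and $E$, so $G(\alpha,r)=G(\alpha,r+1)$ for some $r$. Then $G_n(\alpha_n,r)=G_n(\alpha_n,r+1)$ for almost all $n$, since otherwise we would obtain an element of $G(\alpha,r)\setminus G(\alpha,r+1)$.

For such $n$, vertex-transitivity gives $G_n(v,r)=G_n(v,r+1)\le G_n(w,r)$ whenever $v$ and $w$ are adjacent. So $G_n(v,r)$ does not depend on $v$, and it is the kernel of the action of $G_n$ on the translates of $\Delta_n$. Its orbits have length at most $|\Delta|$. It contains the pointwise stabiliser of the ball of radius $r$ about $\alpha_n$, which has index at most $((d+1)^r)!$ in $(G_n)_{\alpha_n}$. Thus infinitely many of the triples are controlled by the same constant, a contradiction.
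\end{proof}

\section{Nonabelian minimal normal subgroups}\label{sec:nonabelian}

\subsection{The simple factors}

We need the product theorem of Pyber and Szab\'o \cite{PS}; see also Breuillard, Green and Tao \cite{BGT}.

\begin{thm}\label{thm:product}
For each $r$ there is $\varepsilon>0$ such that, if $S$ generates a finite simple group $T$ of Lie type of rank at most $r$, then $S^3=T$ or $|S^3|\ge|S|^{1+\varepsilon}$.
\end{thm}

\begin{lem}\label{lem:rank}
Let $T$ be an alternating or classical simple group, and let $\varphi\in\Aut(T)$ satisfy $\varphi^p=1$ for a prime $p$. If every prime divisor of $|C_T(\varphi)|$ is at most $m$, then the degree or dimension $n$ of $T$ is bounded in terms of $p$ and $m$.
\end{lem}
\begin{proof}
We may assume that $n>8$. It suffices to show that $C_T(\varphi)$ involves an alternating group whose degree tends to infinity with $n$. If $T=\Alt(n)$, then $\varphi$ is induced by a permutation with at least $n/(p+1)$ cycles of the same length, and the centraliser permutes these cycles.

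Let $T$ be classical. The centralisers of automorphisms of prime order are described in \cite[Chapter 3]{BG}. Suppose that $\varphi$ is induced by a linear transformation of the natural module. If $\varphi$ is semisimple, then this transformation has at most $p$ eigenvalues, so one of them has multiplicity at least $n/p$. If $\varphi$ is unipotent, then the Jordan blocks have size at most $p$, so one size occurs at least $n/p^2$ times. In either case $C_T(\varphi)$ involves a classical group whose dimension tends to infinity with that multiplicity. In the remaining cases $\varphi$ is a field, graph or graph-field automorphism, and $C_T(\varphi)$ involves a classical group of dimension at least $n-2$. Classical groups of large dimension involve alternating groups of large degree, so the result follows.
\end{proof}

\begin{prop}\label{prop:AS}
Let $(\Gamma,G,x)$ be a triple in which $G$ is almost simple with socle $T$. Then $|T|$ is bounded.
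\end{prop}
\begin{proof}
By Lemma~\ref{lem:basic}, the prime divisors of $|C_T(x)|$ are at most $\max\{d,k\}$. By Lemma~\ref{lem:rank} and the Classification, we may assume that $T$ is of Lie type and of bounded rank. The derived subgroup of $\Out(T)$ then has bounded order \cite[Theorem 2.5.12]{GLS}, so $xT$ has boundedly many conjugates in $G/T$. Each vertex of $\Gamma_T$ is fixed by one of these conjugates, and each conjugate fixes at most $k$ vertices. Hence $T$ has boundedly many orbits.

By Lemma~\ref{lem:orbits}(1), $T$ preserves a connected graph on $\alpha^T$ of bounded valency $e$. This action of $T$ is nontrivial, and hence faithful. Let $S$ be the set of elements of $T$ that move $\alpha$ a distance at most $1$ in this graph. Then $S$ generates $T$ and contains $T_\alpha$, and $|S^3|\le(e+1)^3|T_\alpha|$.

We apply Theorem~\ref{thm:product}. If $S^3=T$, then $|\alpha^T|\le(e+1)^3$, so $|T|$ is bounded. Otherwise $|T_\alpha|^\varepsilon\le(e+1)^3$. Then $|C_T(x)|\le k|T_\alpha|$ is bounded, and so is $|T|$, by Theorem~\ref{thm:fpf}(2).
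\end{proof}

For the rest of this section, $(\Gamma,G,x)$ is a triple and $M=\prod_{i\in I}T_i$ is a minimal normal subgroup of $G$, where each $T_i$ is isomorphic to a nonabelian simple group $T$. Thus $G$ acts transitively on $I$. For $O\subseteq I$ we put $M^O=\prod_{i\in O}T_i$. A \emph{full diagonal} subgroup of $M^O$ is one that projects isomorphically onto each factor. If $O$ is an orbit of $\la x\ra$ of length $p$, then $C_{M^O}(x)$ is such a subgroup.

\begin{cor}\label{cor:T}
The order of $T$ is bounded.
\end{cor}
\begin{proof}
We may assume that $|T|>\max\{d!,k!\}$. Then $T$ is not a section of $G_\alpha$, and $T$ has no proper subgroup of index at most $k$. By Lemma~\ref{lem:basic}(1), $C_G(x)$ has no subgroup isomorphic to $T$. Hence $x$ lies in the kernel $L$ of the action of $G$ on $I$.

Now $x$ acts trivially on $\Gamma_L$, so $L$ has at most $k$ orbits. By Lemma~\ref{lem:orbits}(1), $L$ and $x$ induce a $(p,(d+1)^{2k},k)$-triple on a graph $\Delta$ with vertex set $\alpha^L$. Fix $i\in I$ and let $C=C_L(T_i)$. Then $L/C$ is almost simple with socle $T$. The kernel of its action on $\Delta_C$ lies in $CL_\alpha/C$, so this kernel does not contain the socle and is therefore trivial. The result follows by applying Proposition~\ref{prop:AS} to $\Delta_C$.
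\end{proof}

\subsection{The orbits}

The number of factors $T_i$ need not be bounded, so we bound the length of the $M$-orbits directly. We use Scott's Lemma \cite[p.~328]{Scott}: a subgroup of $M^O$ that projects onto each factor is a direct product of full diagonal subgroups of the groups $M^P$, where $P$ runs through the parts of a partition of $O$. We also use the following observation.

\begin{lem}\label{lem:direct}
Let $Y_0$ be a subgroup of index at most $m$ in $Y=Y_1\times\cdots\times Y_s$. Then $Y_0$ contains the derived subgroup $Y_i'$ for all but at most $m!$ values of $i$.
\end{lem}
\begin{proof}
Let bars denote images in the action of $Y$ on the cosets of $Y_0$. For each $i$ such that $\overline{Y_i}$ is nonabelian, choose $y_i\in\overline{Y_i}\setminus Z(\overline{Y_i})$. Since $y_j$ centralises $\overline{Y_i}$ for $j\ne i$, these elements are distinct. So there are at most $m!$ such values of $i$.
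\end{proof}

\begin{thm}\label{thm:nonabelian}
If $\Gamma_M$ is $c$-controlled, then the orbits of $M$ have bounded length.
\end{thm}
\begin{proof}
Write $H=G_\alpha$, and let $K\ge M$ be given by Lemma~\ref{lem:pullback}. Then $|K:MK_\alpha|\le c$, and Lemma~\ref{lem:basic} applied to $\Gamma_K$ gives $|C_{G/K}(x)|\le ck$. In any transitive action of a finite group, the number of fixed points of an element is at most the order of its centraliser. So the following holds.
\begin{itemize}
\item[$(*)$] If $G$ acts transitively on a set $\Omega$ and $M$ acts trivially, then $x$ fixes at most $ck$ of the $K$-orbits on $\Omega$. Moreover, for $\omega\in\Omega$, the orbit $\omega^K$ is a union of at most $c$ orbits of $K_\alpha$, and $|\omega^K|\le c|\omega^H|$.
\end{itemize}

For a vertex $v$, call $O\subseteq I$ a \emph{$v$-strip} if $|O|\ge2$ and $M_v\cap M^O$ is a full diagonal subgroup of $M^O$. Distinct $v$-strips give distinct simple normal subgroups of $M_v$. These subgroups commute, so distinct $v$-strips are disjoint.

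\medskip
\noindent\underline{Claim 1}: The number of $x$-invariant $\alpha$-strips is bounded.

Let $\mathcal U$ be the set of $\alpha$-strips $O$ such that $M_\beta\cap M^O\ne M_\alpha\cap M^O$ for some neighbour $\beta$ of $\alpha$. This set is $H$-invariant. To bound its size, fix $\beta$, and note that $M_\alpha\cap M_\beta$ has index at most $d$ in both $M_\alpha$ and $M_\beta$. By Lemma~\ref{lem:direct}, there are at most $d!$ strips $O$ with $M_\alpha\cap M^O\not\le M_\beta$. If instead $M_\alpha\cap M^O<M_\beta\cap M^O$, then $M_\beta\cap M^O$ is perfect by Scott's Lemma and is not contained in $M_\alpha$. By Lemma~\ref{lem:direct} again, this happens for at most $d!$ strips. Hence $|\mathcal U|\le2d\cdot d!$.

Let $O$ be any $\alpha$-strip. The nontrivial group $M_\alpha\cap M^O$ moves some vertex. As $\Gamma$ is connected, there are adjacent vertices $v$ and $w$ with
\[
M_\alpha\cap M^O=M_v\cap M^O\ne M_w\cap M^O .
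\]
If $g\in G$ maps $v$ to $\alpha$, then $O^g\in\mathcal U$. So the $\alpha$-strips lie in at most $|\mathcal U|$ orbits of $G$ on subsets of $I$, and each such orbit $\Omega$ meets $\mathcal U$. The $K$-orbits on $\Omega$ all have the same length, which by $(*)$ is at most $c|\mathcal U|$. Hence $x$ fixes at most $c^2k|\mathcal U|$ points of $\Omega$, and Claim~1 follows.

\medskip
Let $J=\{i\in I\mid T_i\not\le H\}$, which is an $H$-invariant set.

\medskip
\noindent\underline{Claim 2}: The element $x$ moves boundedly many points of $J$, and $H$ has boundedly many orbits on $J$.

By Lemmas~\ref{lem:basic}(1) and~\ref{lem:direct}, we have $C_{M^O}(x)\le M_\alpha$ for all but at most $k!$ of the $\la x\ra$-orbits $O\subseteq J$ of length $p$. When this containment holds, Scott's Lemma applies to $M_\alpha\cap M^O$ and gives an $x$-invariant partition of $O$. The parts are not singletons, because $O\subseteq J$. As $p$ is prime, there is just one part, and $O$ is an $\alpha$-strip. So the first assertion follows from Claim~1. By $(*)$, the points of $I$ fixed by $x$ lie in at most $c^2k$ orbits of $H$, and this gives the second assertion.

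\medskip
For a vertex $v$ and an integer $r\ge0$, define
\[
Y(v,r)=\prod_{i\in I}\la M_w\cap T_i\mid\dist(v,w)\le r\ra .
\]
Then $Y(v,r)^g=Y(v^g,r)$ for $g\in G$. The groups $Y(\alpha,r)$ form an ascending chain of $H$-invariant subgroups, each containing $M^{I\setminus J}$. Each is determined by its intersections with the factors $T_i$, where $i$ runs through representatives of the $H$-orbits on $J$. By Claim~2 and Corollary~\ref{cor:T}, we have $Y(\alpha,r)=Y(\alpha,r+1)$ for some bounded $r$. It follows that $Y(w,r)\le Y(v,r+1)=Y(v,r)$ for all adjacent vertices $v$ and $w$. Thus $Y=Y(v,r)$ is independent of $v$, and $Y\unlhd G$. By minimality, $Y=M$ or $Y=1$.

Suppose that $Y=M$. Then $M$ is generated by elements that move $\alpha$ a distance at most $2r$. By Lemma~\ref{lem:orbits}(2), some subgroup $M_0$ of $M$ with a bounded number $s$ of generators is transitive on $\alpha^M$. There are at most $|T|^s$ homomorphisms $M_0\to T$, and their kernels intersect trivially. Hence $|\alpha^M|\le|M_0|\le|T|^{|T|^s}$, which is bounded.

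Suppose that $Y=1$. Then $M_\alpha\cap T_i=1$ for all $i$, and $J=I$. Since $|\alpha^M|$ is coprime to $p$, the group $M_\alpha$ contains a Sylow $p$-subgroup of $M$. Hence $p$ does not divide $|T|$. If $x$ fixes $i$, then either $x$ centralises $T_i$, or $T_i$ is of Lie type and $x$ induces a field automorphism \cite[Theorem 7.1.2]{GLS}. In the second case $C_{T_i}(x)$ contains a group of the same Lie type over a subfield \cite[Proposition 4.9.1]{GLS}. So in both cases $C_{T_i}(x)$ is nonabelian, and its derived subgroup is not contained in $M_\alpha$. By Lemmas~\ref{lem:basic}(1) and~\ref{lem:direct}, $x$ fixes at most $k!$ points of $I$. Claim~2 now shows that $|I|$, and hence $|M|$, is bounded.
\end{proof}

\section{The structure theorem}\label{sec:structure}

\begin{thm}\label{thm:controlled}
Every $(p,d,k)$-triple is $c$-controlled, for some $c$ depending only on $p$, $d$ and $k$.
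\end{thm}
\begin{proof}
In this proof, `controlled' means $c$-controlled for some $c$ depending only on $p$, $d$ and $k$. We use induction on $d$, the case $d=0$ being trivial. Let $(\Gamma,G,x)$ be a triple in which $\Gamma$ has valency exactly $d\ge1$.

Choose $L\unlhd G$ maximal subject to $\Gamma_L$ having valency $d$. As noted at the start of Section~\ref{sec:prelim}, $L$ is semiregular and $G/L$ is faithful on $\Gamma_L$. Since $d\ge1$, we have $G/L\ne1$. Let $M/L$ be a minimal normal subgroup of $G/L$. By the choice of $L$, the valency of $\Gamma_M$ is less than $d$, so $\Gamma_M$ is controlled. If $M/L$ is abelian, then $\Gamma_L$ is controlled by Theorem~\ref{thm:abelian}. If $M/L$ is nonabelian, then $\Gamma_L$ is controlled by Theorem~\ref{thm:nonabelian} and Lemma~\ref{lem:pullback}.

As $L$ is semiregular, $|C_L(x)|\le k$. By Theorem~\ref{thm:fpf}(2), the Fitting subgroup $F$ of $L$ has bounded index in $L$ and bounded derived length. The orbits of $L$ on $\Gamma_F$ therefore have bounded length, so $\Gamma_F$ is controlled by Lemma~\ref{lem:pullback}. The terms $F^{(i)}$ of the derived series of $F$ are normal in $G$, and $F^{(i)}$ induces an abelian group on $\Gamma_{F^{(i+1)}}$. A bounded number of applications of Theorem~\ref{thm:abelian} now shows that $(\Gamma,G,x)$ is controlled.
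\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The hypotheses say that $(\Gamma,G,x)$ is a $(p,d,k)$-triple with $x\ne1$. By Lemma~\ref{lem:basic}(3), $p\le d$. So the result follows from Theorem~\ref{thm:controlled} and Proposition~\ref{prop:structure}.
\end{proof}

\section{Covering graphs}\label{sec:covers}

Theorem~\ref{thm:groups} describes $\Gamma_K$. To describe $\Gamma$ itself, we show that the edges between the $K$-orbits can be arranged in only finitely many ways once we pass to a suitable cover. This is a rigidity statement of the kind studied by de la Salle and Tessera \cite{dlST}.

\subsection{Bundles}

A group is \emph{poly-$\ZZ$} if it has a finite subnormal series with infinite cyclic factors. Throughout this subsection, $\Lambda$ is a poly-$\ZZ$ group acting semiregularly, with finitely many orbits, on the vertices of a graph $Y$. We do not assume that $Y$ is connected.

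\begin{defn}
A \emph{bundle of degree $m$} over $(Y,\Lambda)$ is a graph $X$ together with a map $VX\to VY$ such that all fibres have size $m$, adjacent vertices have equal or adjacent images, and every element of $\Lambda$ is induced by an automorphism of $X$, called a \emph{lift}. A map between subsets of bundles is \emph{vertical} if it commutes with the maps to $VY$.
\end{defn}

The vertical permutations of $VX$ form a compact group, namely the product of the symmetric groups on the fibres. By compactness, two bundles are vertically isomorphic if their restrictions over each finite subset of $VY$ are.

Both results below are proved by induction on the length of the series for $\Lambda$. Both are clear when $\Lambda=1$, since $Y$ is then finite. For the inductive steps, fix a surjective homomorphism $\ell\colon\Lambda\to\ZZ$ whose kernel $\Lambda_0$ is the next term of the series. Assign an integer \emph{level} $\ell(y)$ to each $y\in VY$, so that $\ell(y^\lambda)=\ell(y)+\ell(\lambda)$. Let $Y[a,b]$ be the subgraph induced on the levels $a,\ldots,b$, and let $X[a,b]$ be the subgraph of $X$ induced on its preimage. Then $X[a,b]$ is a bundle over $(Y[a,b],\Lambda_0)$. Using lifts, we can shift levels by any integer.

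The first result is a version of the descending chain condition of Kitchens and Schmidt \cite{KS}. The proof follows that of Hilbert's Basis Theorem.

\begin{lem}\label{lem:dcc}
Let $X$ be a bundle over $(Y,\Lambda)$, and let $\widetilde\Lambda$ be a group of lifts that induces $\Lambda$. Let $U_1\ge U_2\ge\cdots$ be closed groups of vertical permutations of $VX$, each normalised by $\widetilde\Lambda$. Then this chain is eventually constant.
\end{lem}
\begin{proof}
For $j\ge0$, let $U_{i,j}$ be the group induced on level $0$ by those elements of $U_i$ that act trivially on the $j$ levels $-j,\ldots,-1$. These groups are closed, they are normalised by the elements of $\widetilde\Lambda$ lying over $\Lambda_0$, and they decrease with both $i$ and $j$. By induction, $U_{i,i}$ is constant for $i\ge i_0$, say. Hence $U_{i,j}$ is constant for $i,j\ge i_0$. Applying induction also to each $j<i_0$, we find $n$ such that $U_{i,j}=U_{n,j}$ for all $i\ge n$ and all $j$.

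Let $i\ge n$, let $u\in U_n$ and let $a\in\ZZ$. We show by induction on $j\ge0$ that some element of $U_i$ agrees with $u$ on the levels $a,\ldots,a+j-1$. Suppose that $u_1\in U_i$ does so. Then $uu_1^{-1}\in U_n$ is trivial on these levels. By shifting levels and using $U_{i,j}=U_{n,j}$, we find $u_2\in U_i$ that is trivial on these levels and agrees with $uu_1^{-1}$ on level $a+j$. Then $u_2u_1$ agrees with $u$ on the levels $a,\ldots,a+j$, as required. Since $a$ and $j$ are arbitrary and $U_i$ is closed, we have $u\in U_i$.
\end{proof}

\begin{prop}\label{prop:bundles}
Up to vertical isomorphism, there are only finitely many bundles of degree $m$ over $(Y,\Lambda)$.
\end{prop}
\begin{proof}
We write $\cong$ for vertical isomorphism. Suppose that $X_1,X_2,\ldots$ are pairwise non-isomorphic bundles, all with vertex set $VY\times\{1,\ldots,m\}$. Passing to a subsequence, we may assume that their edge sets converge pointwise to the edge set of a graph $X$. By compactness, every element of $\Lambda$ has a lift to $X$, so $X$ is a bundle. By induction and a diagonal argument, we may also assume that, for each $j$, the bundles $X_n[-j,j]$ with $n\ge j$ are vertically isomorphic to one another. Comparing restrictions over finite sets then gives
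\begin{equation}\label{eq:slabs}
X_n[-j,j]\cong X[-j,j]\qquad\text{for all }n\ge j.
\end{equation}

Choose $w\ge1$ so that the levels of adjacent vertices of $Y$ differ by at most $w$. For $j\ge1$, let $U_j$ be the group induced on $X[1,w]$ by the vertical automorphisms of $X[-j,w]$. These groups form a descending chain of closed groups, normalised by all lifts to $X$ of elements of $\Lambda_0$. By Lemma~\ref{lem:dcc}, there is $J$ such that $U_j=U_J$ for all $j\ge J$.

By \eqref{eq:slabs}, for every large $n$ there is a vertical isomorphism $\psi\colon X[-J,w+1]\to X_n[-J,w+1]$. Fix such an $n$. We show by induction that $X[-j,w+1]\cong X_n[-j,w+1]$ for all $j\ge J$. Suppose that this holds for $j$. Shifting levels in both bundles gives a vertical isomorphism
\[
\varphi\colon X[-j-1,w]\to X_n[-j-1,w].
\]
The map $\psi\varphi^{-1}$ is a vertical automorphism of $X[-J,w]$. Since $U_J=U_{j+1}$, it agrees on $X[1,w]$ with a vertical automorphism $\kappa$ of $X[-j-1,w]$. So $\kappa\varphi$ and $\psi$ agree on $X[1,w]$. In either bundle, an edge within the levels $-j-1,\ldots,w+1$ lies within the levels $-j-1,\ldots,w$ or within the levels $1,\ldots,w+1$. Hence $\kappa\varphi$ and the restriction of $\psi$ to $X[1,w+1]$ combine to give the required isomorphism for $j+1$.

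Shifting levels again, we see that $X$ and $X_n$ are vertically isomorphic over every finite set. Thus $X_n\cong X$ for all large $n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graphs}}

A {\qsr} automorphism of a finite graph $\Gamma$ has a {\qsr} power of prime order $p$, and then $|V\Gamma|\equiv1\pmod p$. So Theorem~\ref{thm:graphs} follows from the case $k=1$ of the next result.

\begin{thm}\label{thm:cover}
For all $d$ and $k$ there is a finite set $\mathcal X$ of connected vertex-transitive graphs of polynomial growth with the following property. If $\Gamma$, $G$, $x$ and $p$ are as in Theorem~\ref{thm:groups}, then $\Gamma$ has a nilpotent cover $X\in\mathcal X$. Moreover, $x$ is induced by an automorphism of $X$ of order $p$ that fixes at least one and at most $k$ vertices.
\end{thm}
\begin{proof}
Let $c$, $K$ and $N$ be as in Theorem~\ref{thm:groups}, and write bars for images in $G/K$. The stabiliser $\overline H$ in $\overline G$ of the vertex $\alpha^K$ has order at most $c$. Let $\overline S$ be the set of elements of $\overline G$ that move $\alpha^K$ a distance at most $1$ in $\Gamma_K$. Then $\overline S$ generates $\overline G$, and $|\overline S|\le c(d+1)$.

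We first construct a cover of $\Gamma_K$. Let $\widehat G$ be the group with generating set $\overline S$ whose relators are the words of length at most $3$ that are trivial in $\overline G$. Let $\widehat x$ be the generator corresponding to $\overline x$, and let $\widehat N$ be the preimage of $\overline N$ in $\widehat G$. Consider the normal subgroups $R$ of $\widehat G$ such that $R\le\widehat N$, the group $\widehat N/R$ is nilpotent of class at most $h(p)$, and $C_{\widehat N/R}(\widehat x)=1$. The kernel of $\widehat G\to\overline G$ is one of them, and their intersection $R_0$ is another. Put $P=\widehat G/R_0$. We obtain a surjection $\theta\colon P\to\overline G$ whose kernel is nilpotent. If $x_0$ denotes the image of $\widehat x$ in $P$, then $C_{\ker\theta}(x_0)=1$.

Let $S$ and $Q$ be the sets of generators of $P$ corresponding to $\overline S$ and $\overline H$. By our choice of relators, $Q$ is a subgroup and $QSQ=S=S^{-1}$. Also $\theta$ is injective on $S$. Let $Y$ be the graph on the right cosets of $Q$ in $P$, with $Qg$ adjacent to $Qsg$ for $s\in S\setminus Q$. Then $\theta$ induces a covering map $f\colon Y\to\Gamma_K$, and $\ker\theta$ is regular on each fibre of $f$.

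The graph $Y$ and the action of $P$ on it are determined by $p$, the presentation of $\widehat G$, the generators corresponding to $\overline H$ and $\overline x$, and the subgroup $\widehat N$ of index at most $c$. So for given $d$ and $k$ there are only finitely many possibilities for $(Y,P)$. Each $P$ is finitely generated and has a nilpotent subgroup of finite index. Hence $Y$ has polynomial growth \cite{Wolf}, and we may fix a poly-$\ZZ$ subgroup $\Lambda$ of finite index in $P$. As $Q$ is finite, $\Lambda$ is semiregular on $VY$.

Now let $X^+$ be the graph with vertex set
\[
\{(v,y)\in V\Gamma\times VY\mid v^K=f(y)\},
\]
in which $(v,y)$ is adjacent to $(v',y')$ if $v$ is adjacent to $v'$, and $y$ is equal or adjacent to $y'$. Since $f$ is a covering map, so is the projection $X^+\to\Gamma$, and $\ker\theta$ acts regularly on each of its fibres. The group
\[
\widetilde G=\{(g,g')\in G\times P\mid \overline g=\theta(g')\}
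\]
acts on $X^+$. It projects onto $P$ and contains $K\times1$, so it is vertex-transitive. In particular, the projection $VX^+\to VY$ makes $X^+$ a bundle of degree $|\alpha^K|\le c$ over $(Y,\Lambda)$. Thus $X^+$ has polynomial growth, and by Proposition~\ref{prop:bundles} there are only finitely many possibilities for $X^+$ up to isomorphism.

Let $X$ be the connected component of $X^+$ containing $(\alpha,Q)$, and let $\Pi$ be its stabiliser in $\ker\theta$. Then $X$ is vertex-transitive and is a $\Pi$-cover of $\Gamma$, where $\Pi$ is nilpotent. The components of $X^+$ are all isomorphic, so there are only finitely many possibilities for $X$.

Finally, the element $(x,x_0)$ of $\widetilde G$ has order $p$, fixes $(\alpha,Q)$ and induces $x$ on $\Gamma$. Since $C_\Pi(x_0)=1$, it fixes at most one vertex in each fibre of $X\to\Gamma$. So it fixes at most $k$ vertices of $X$.
\end{proof}

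\subsection{Proof of Corollaries~\ref{cor:growth} and~\ref{cor:primitive}}

For Corollary~\ref{cor:growth}, choose $D$ so that balls of radius $r$ have at most $(r+1)^D$ vertices in each of the finitely many graphs of Theorem~\ref{thm:cover}. A ball in $\Gamma$ is the image of a ball in its cover, so it satisfies the same bound. Taking $r$ to be the diameter gives the second assertion. If $\Gamma$ has valency at least $3$ and girth greater than $2r$, then $2^r\le(r+1)^D$, and this bounds $r$.

\medskip
For Corollary~\ref{cor:primitive}, let $x\in G$ be {\qsr} of prime order, let $c=c(d,1)$, and let $K$ and $N$ be as in Theorem~\ref{thm:groups}. If $|V\Gamma|\le c$, then (a) is vacuous and (b) holds with $L=1$. So assume that $|V\Gamma|>c$. Then $K$ is intransitive.

In (a), quasiprimitivity gives $K=1$. Then $N$ is nilpotent, and $N\ne1$ since $|G|>c$. So $G$ has an abelian minimal normal subgroup. This subgroup is transitive, and hence $G$ is primitive of affine type.

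In (b), let $L$ be any intransitive normal subgroup of $G$. Since $x$ fixes exactly one $L$-orbit, $L$ has at least three orbits. So the neighbours of $\alpha$ do not all lie in one $L$-orbit. As $G_\alpha$ is primitive on them, they lie in $d$ distinct $L$-orbits, none of which contains $\alpha$. Thus $\Gamma$ is an $L$-cover of $\Gamma_L$. Taking $L=K$ shows that $K_\alpha=1$, and so $|C_G(x)|\le|G_\alpha|\le c$. By Theorem~\ref{thm:fpf}(2), $G$ has a nilpotent normal subgroup $F$ whose index is bounded in terms of $d$. If $F$ is intransitive, then (b) holds with $L=F$.

Suppose that $F$ is transitive, and let $L=F'$. As $F$ is nilpotent, $LF_\alpha\ne F$, so $L$ is intransitive and $\Gamma$ is an $L$-cover of $\Gamma_L$. The abelian group $F/L$ is regular on $V\Gamma_L$. Hence $\Gamma_L\cong\Cay(F/L,S)$, where $|S|=d$ and $G_\alpha$ acts primitively on $S$ by conjugation. The sets $\{s,s^{-1}\}$ form an invariant partition of $S$, and $d\ge3$, so every element of $S$ is an involution. Therefore $|V\Gamma_L|=|F/L|\le2^d$. \qed

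\end{document}
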